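# Brenier maps without the curse of dimensionality: the Monge–Ampère equation with large Barron data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider two probability measures on $\mathbb R^d$ whose log-densities are a quadratic form plus a Barron-type function, for example a two-layer network. We prove that the optimal transport map between them is approximated to accuracy $\varepsilon$ by a linear map plus a two-layer network with $C\varepsilon^{-p}$ neurons, where $C$ and $p$ do not depend on $d$. No smallness and no log-concavity is assumed. When the data are cosine networks, a randomized algorithm finds the approximating network in time polynomial in the input size and $1/\varepsilon$. We also show that the Barron norm of the map itself has no dimension-free bound, and that the exponent of uniform Barron approximation must depend on the size of the data.

## 1. Introduction

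For absolutely continuous probability measures $\mu,\nu$ on $\mathbb R^d$, there is a $\mu$-a.e. unique gradient of a convex function that pushes $\mu$ to $\nu$ [4, 25]. This *Brenier map* $T$ is the optimal transport map for the quadratic cost. We study the following question.

> If the log-densities of $\mu$ and $\nu$ have low complexity, can $T$ be represented, and computed, at a cost polynomial in $d$ and $1/\varepsilon$?

### 1.1 Results

Throughout, $|\cdot|$ is the Euclidean (Hilbert–Schmidt) norm of a vector, matrix or tensor. If $h(x)=\int e^{i\xi\cdot x}\,\hat h(d\xi)$ for a finite scalar or vector measure $\hat h$, put

$$\|h\|_{\mathcal B^s}=\int(1+|\xi|)^s\,d|\hat h|,\qquad \|h\|_{\mathcal A^\rho}=\int e^{\rho|\xi|}\,d|\hat h|.$$

The first is the spectral Barron norm. For $K\ge1$, let $\mathcal P(K,d)$ be the set of pairs

$$\mu\propto e^{-\frac12x\cdot A_0x-f(x)}dx,\qquad \nu\propto e^{-\frac12y\cdot A_1y-g(y)}dy$$

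with symmetric $A_0,A_1$ and real $f,g$ satisfying

$$K^{-1}I\le A_0,A_1\le KI,\qquad \|\nabla f\|_{\mathcal B^4}\le K,\qquad \|\nabla g\|_{\mathcal A^{1/K}}\le K.$$

For example, $f$ and $g$ may be cosine or tanh networks of any width, with bounded inner weights and $\ell^1$-bounded outer weights. The measures may be multimodal.

Let $T_0$ be the positive definite matrix with $T_0A_1T_0=A_0$. It is the Brenier map when $f=g=0$.

**Theorem 1.** *For every $K\ge1$ there are $C,p<\infty$, depending only on $K$, such that the following hold for all $d$, all $(\mu,\nu)\in\mathcal P(K,d)$ and all $\varepsilon\in(0,1)$.*

*(a) There is a gradient field $w_\varepsilon$ with $\|w_\varepsilon\|_{\mathcal B^2}\le C\varepsilon^{-p}$ and*

$$\sup_{x\in\mathbb R^d}\big(|T(x)-T_0x-w_\varepsilon(x)|+|DT(x)-T_0-Dw_\varepsilon(x)|\big)\le\varepsilon .$$

*(b) There is a random gradient field*

$$\widehat T(x)=T_0x+\sum_{j=1}^n c_j\cos(\xi_j\cdot x+\theta_j),\qquad c_j,\xi_j\in\mathbb R^d,\quad n\le C\varepsilon^{-p},$$

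*such that*

$$\sup_{x\in\mathbb R^d}\mathbb E\big(|\widehat T(x)-T(x)|^2+|D\widehat T(x)-DT(x)|^2\big)\le\varepsilon^2 .$$

*In particular, for every probability measure $\pi$, some realization has error at most $\varepsilon$ in $H^1(\pi)$.*

*(c) If $f$ and $g$ are given as cosine networks with at most $m$ neurons, a randomized algorithm outputs $\widehat T$ in at most $C(d+m)^3\varepsilon^{-p}$ operations.*

In (c) we count real arithmetic operations, elementary functions and uniform random numbers. Diagonalizing a symmetric matrix is charged $O(d^3)$.

One might hope for a dimension-free bound on the Barron norm of $T-T_0$, or at least for a universal exponent in (a). Both are false.

**Theorem 2.** *For every $p\ge0$ there are $K$ and, for all large $d$, pairs $(\mu_d,\nu_d)\in\mathcal P(K,d)$ with $A_0=A_1=I$ and $f=0$, whose Brenier maps $T_d$ have the following property. There is no constant $C$ such that, for all large $d$ and all $\varepsilon\in(0,1)$, some field $w$ satisfies*

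$$\sup|T_d-\mathrm{id}-w|\le\varepsilon,\qquad \|w\|_{\mathcal B^0}\le C\varepsilon^{-p}.$$

*In particular, $\sup_d\|T_d-\mathrm{id}\|_{\mathcal B^0}=\infty$.*

In Theorem 1, $K$ is arbitrary but fixed as $d$ grows. We do not optimize $p(K)$, and we do not claim that $\widehat T$ is monotone.

### 1.2 Previous results

**PDEs in Barron spaces.** Linear elliptic equations are treated in [8, 9]. For variable principal coefficients, Chen, Huang, Yang and Zhou [7] prove dimension-free Barron estimates under a smallness condition. Ji and Wang [19] remove smallness for linear parabolic equations, with constants obtained by compactness, and treat semilinear Hamilton–Jacobi–Bellman (HJB) equations on short horizons.

Feng and Lu [14] treat stationary semilinear HJB equations with large discount. Marwah, Lipton, Lu and Risteski [24] treat quasilinear variational equations, with bounds no better than $d^{O(\log(1/\varepsilon))}$. Polynomial bounds for deep networks are known for semilinear heat equations [18]. None of these results covers an equation that is nonlinear in the Hessian.

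**High-dimensional transport.** Under Hölder smoothness, estimation rates for $T$ deteriorate with $d$ [17]. Divol, Niles-Weed and Pooladian [11] avoid this by *assuming* that the Brenier potential lies in a Barron space. The polynomial-time algorithms of [3] construct online transports from product measures, and [12] replaces the transport cost by a Barron cost. Neither approximates the Brenier map.

**Dimension-free regularity.** Global Lipschitz bounds for $T$ begin with Caffarelli [5] and include the perturbation results of [10]. Gwóźdź [16] recently proved a dimension-free Lipschitz bound for all log-Lipschitz perturbations of a Gaussian. Kolesnikov [20] adapted Calabi's method [6] to dimension-free transport estimates. These results bound derivatives of $T$, and do not give approximations of polynomial size.

To our knowledge, Theorem 1 is the first dimension-free algebraic approximation rate, and the first polynomial-time algorithm, for Brenier maps under Barron-type assumptions on the densities alone. It also appears to be the first such result for a fully nonlinear elliptic equation with large Barron data.

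### 1.3 Method

We start from the idea of Feng and Lu [14]. They solve a nonlinear equation through a sequence of linear ones. The Barron norm is controlled by the algebra property and the smoothing of a resolvent, while convergence is proved in a weaker norm by comparison. A large discount keeps their Barron norms bounded.

The Monge–Ampère equation is an HJB equation with controlled diffusion and no discount, and Theorem 2 shows that the norms cannot stay bounded. We therefore let them grow at a controlled rate. Replace $(f,g)$ by $(\lambda f,\lambda g)$. We prove two facts, both uniformly in $d$.

1. In a Hölder norm, the solution is holomorphic and bounded for $\lambda$ in a fixed neighbourhood of $[0,1]$. This follows from the maximum principle (Sections 3–5).
2. The $k$-th Taylor coefficient of the map at $\lambda=0$ has Barron norm at most $C^k$. This is the Feng–Lu mechanism, with the Ornstein–Uhlenbeck resolvent (Section 6).

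A holomorphic change of variable then recovers the solution at $\lambda=1$ from $O(\log(1/\varepsilon))$ coefficients. This last step is classical resummation, used as in Barvinok's interpolation method [2].

## 2. Setting

In Sections 2–6, the constants $c,C>0$ depend only on $K$ and may change from line to line. We often use two dimension-free facts:

- A contraction between two tensors has norm at most the product of their norms.
- Applying a matrix to one index of a tensor multiplies the norm by at most the operator norm of the matrix.

**Reduction to $A_0=A_1$.** The identity $T_0A_1T_0=A_0$ gives $K^{-1}I\le T_0\le KI$. The substitutions $x'=T_0^{1/2}x$ and $y'=T_0^{-1/2}y$ turn both quadratic forms into that of $A=T_0^{1/2}A_1T_0^{1/2}$. The Brenier maps are related by $T(x)=T_0^{1/2}T'(T_0^{1/2}x)$. After replacing $K$ by $K^4$, we may therefore assume $A_0=A_1=A$ and $T_0=I$.

The hypotheses give

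$$|D^kf|\le K\quad(1\le k\le5),\qquad |D^kg|\le (k-1)!\,K^k\quad(k\ge1).\tag{1}$$

Call a function *regular* if it is smooth and each derivative of positive order is bounded. Thus $g$ is regular. We assume that $f$ is regular too, and remove this assumption in Section 6.2.

**Spaces.** Put

$$[F]=\sup_{0<|x-y|\le1}\frac{|F(x)-F(y)|}{|x-y|^{1/2}},\qquad \|v\|_X=\sup|\nabla v|+\sup|D^2v|+[D^2v].$$

Let $X$ be the Banach space of complex $C^2$ functions with $v(0)=0$ and $\|v\|_X<\infty$. Let $Y$ be the space of complex functions with $[F]<\infty$, modulo constants. It contains all Lipschitz functions.

**The equation.** For real $\lambda$, put $V=\frac12x\cdot Ax+\lambda f$ and $W=\frac12y\cdot Ay+\lambda g$. Consider

$$\mathcal E(u,\lambda):=\log\det(I+D^2u)-Ax\cdot\nabla u-\tfrac12A\nabla u\cdot\nabla u-\lambda g(x+\nabla u)+\lambda f=\text{const}.\tag{2}$$

An *admissible solution* is a real $u\in X$ that solves (2) and has $I+D^2u$ uniformly positive definite.

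For such $u$, the map $T=\mathrm{id}+\nabla u$ is a diffeomorphism, and (2) reads

$$\log\det DT=W(T)-V+\text{const}.$$

So $T$ is the Brenier map between the normalizations of $e^{-V}$ and $e^{-W}$. In particular, each real $\lambda$ has at most one admissible solution.

## 3. A priori estimates

**Proposition 3.** *Let $u$ be an admissible solution with $\lambda\in[0,1]$. Then $u$ is regular, and*

$$cI\le I+D^2u\le CI,\qquad |D^ku|\le C\quad(1\le k\le5).$$

The proof uses the classical arguments of Pogorelov, Calabi and Bernstein; see [20] for Calabi's method in the weighted setting. We give the details because independence of $d$ is essential.

*Proof.* Write

$$w=\nabla u,\qquad H=I+D^2u,\qquad a=H^{-1},\qquad E_k=|D^ku|^2 .$$

The linearized operator is

$$L=a^{ij}\partial_{ij}-b\cdot\nabla,\qquad b=\nabla W(T)=Ax+Aw+\lambda\nabla g(T).$$

Derivatives of $W$ are always evaluated at $T$. Differentiating (2) once and twice gives

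$$Lw=Aw+\lambda\big(\nabla g(T)-\nabla f\big),\tag{3}$$

$$LH=J+H\,D^2W\,H-D^2V,\qquad J_{kl}=\operatorname{tr}(a\,\partial_kH\,a\,\partial_lH).\tag{4}$$

The matrix $J$ is positive semidefinite.

*Step 0: qualitative facts.* By interior regularity [15, Lemma 17.16], $u$ is smooth, which justifies (3) and (4).

All derivatives of $u$ grow at most polynomially. Indeed, suppose that $\|u\|_{C^{k,1/2}(B(x,1))}$ grows polynomially, as it does for $k=2$. Rescale the ball $B(x,(1+|x|)^{-j})$ to unit size. For large $j$, the rescaled coefficients of (3) are bounded in $C^{k-2,1/2}$. The interior Schauder estimate then gives the claim for $k+1$.

For $\psi=(1+|x|^2)^j$, the function $L\psi$ is bounded above, because $a$ and $b-Ax$ are bounded. Evaluating at a maximum of $S-\epsilon\psi$ and letting $\epsilon\to0$ gives the following maximum principle:

$$\text{if $S$ has polynomial growth and } LS\ge cS-C,\text{ then } S\le C/c.\tag{5}$$

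The dimension-dependent bounds of this step do not appear in (5).

*Step 1: the gradient.* By (1) and (3),

$$\tfrac12L|w|^2\ge\operatorname{tr}\big(a(H-I)^2\big)+c|w|^2-C.\tag{6}$$

Hence $|w|\le C$.

*Step 2: ellipticity.* Let $\Lambda$ be a large constant. Maximize

$$\log(e\cdot He)+\tfrac\Lambda2|w|^2-\epsilon(1+|x|^2)$$

over $x$ and unit vectors $e$. At the maximum, choose orthonormal coordinates in which $H=\operatorname{diag}(h_i)$ and $e=e_1$. Then

$$\frac{J_{11}}{h_1}=\sum_{i,j}\frac{u_{1ij}^2}{h_1h_ih_j}\ge\sum_i\frac{u_{11i}^2}{h_1^2h_i}.$$

With (4), this gives

$$L\log H_{11}=\frac{LH_{11}}{h_1}-\sum_i\frac{u_{11i}^2}{h_1^2h_i}\ge-Ch_1-\frac C{h_1}.$$

Using (6), for small $\epsilon$ we get

$$0\ge\Lambda\frac{(h_1-1)^2}{h_1}-Ch_1-\frac C{h_1}-C\Lambda-1.$$

If $h_1\ge2$, then $(h_1-1)^2/h_1\ge h_1/4$. A large choice of $\Lambda=\Lambda(K)$ therefore forces $h_1\le C$. Letting $\epsilon\to0$ and using Step 1, we obtain $H\le CI$ everywhere.

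The map $T^{-1}$ is a smooth gradient map solving the same equation with $f$ and $g$ exchanged. Its displacement is bounded, and its derivative is bounded and uniformly positive. Steps 1 and 2 used only these properties and the bounds on two derivatives of $f$ and $g$. Applying them to $T^{-1}$ gives $H\ge cI$.

*Step 3: the Hilbert–Schmidt norm of the Hessian.* Let $S_2=\operatorname{tr}(H+a-2I)$. By Step 2, it is comparable to $E_2$. We have

$$La=-a(LH)a+2a^{ij}\,a\,\partial_iH\,a\,\partial_jH\,a.\tag{7}$$

In an eigenbasis of $H$, one sees that the last term has trace $2\operatorname{tr}(aJa)$. Therefore

$$LS_2=\operatorname{tr}J+\operatorname{tr}(aJa)+D^2W:(H^2-I)+D^2V:(a^2-I).$$

The contribution of $A$ to the last two terms is $A:(H-a)^2\ge cE_2$. By (1), the contribution of $f$ and $g$ is at least $-CE_2^{1/2}$. Thus

$$LS_2\ge c(E_2+E_3)-C.\tag{8}$$

*Step 4: third derivatives.* Let $S_3=a^{ip}a^{jq}a^{kr}u_{ijk}u_{pqr}$, which is comparable to $E_3$. We claim that

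$$LS_3\ge-C(1+S_3).\tag{9}$$

Both $L$ and $S_3$ are invariant when we make a linear change of variables in the potential $\frac12|x|^2+u$, together with the dual change in $y$. So we may assume $H=I$ at the point considered. By Step 2, the operator norms of $D^2V,D^2W$ and the Euclidean norms of $D^3V,D^3W$ remain at most $C$.

Write $\Theta=DH$ and $Q=D^2H$; both tensors are symmetric. Put

$$\Pi_{ijkl}=\Theta_{ijm}\Theta_{klm},\qquad \Pi'_{ijkl}=\Pi_{ikjl},\qquad \Pi''_{ijkl}=\Pi_{iljk}.$$

These three tensors have norm $|J|$, and their pairwise inner products are equal.

At the point, $\partial_la^{ij}=-\Theta_{ijl}$. By (4) and (7), $La=J-D^2W+D^2V$. Differentiating the equation a third time gives

$$L\Theta_{klm}=\sum_{\rm cyc}\big(Q_{ijkl}\Theta_{ijm}+W_{jm}\Theta_{jkl}\big)-2\Theta_{kij}\Theta_{ljr}\Theta_{mri}+W_{klm}-V_{klm},$$

where the sum is over cyclic permutations of $k,l,m$. The product rule expresses $LS_3$ as the sum of three contributions:

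- from $L\Theta$: $\ 6Q\cdot\Pi-4\Pi\cdot\Pi'+6D^2W:J+2\Theta\cdot(D^3W-D^3V)$;
- from $La$: $\ 3|\Pi|^2+3(D^2V-D^2W):J$;
- from pairs of first derivatives: $\ 2|Q|^2-12Q\cdot\Pi+6\Pi\cdot\Pi'$.

Adding them and completing the square,

$$\begin{aligned}LS_3={}&2\big|Q-\tfrac12(\Pi+\Pi'+\Pi'')\big|^2+\tfrac32|\Pi|^2-\Pi\cdot\Pi'\\&+3(D^2V+D^2W):J+2\Theta\cdot(D^3W-D^3V).\end{aligned}$$

The first line is nonnegative by Cauchy–Schwarz. Since $J\ge0$ and $\operatorname{tr}J=|\Theta|^2=S_3$, the second line is at least $-C(1+S_3)$. This proves (9).

By (8) and (9), the function $S_3+\Lambda S_2$ satisfies the hypothesis of (5) for large $\Lambda=\Lambda(K)$. Hence $E_2+E_3\le C$.

*Step 5: higher derivatives.* Differentiating (3) $k-1$ times gives

$$LD^ku=D^{k-1}\big(Aw+\lambda\nabla g(T)-\lambda\nabla f\big)+\sum_{l=1}^{k-1}\big(D^la*D^{k+2-l}u+D^lb*D^{k+1-l}u\big).$$

Here $*$ denotes a linear combination of contractions between the two factors, with coefficients depending only on $k$. The tensor $D^la$ is a sum of products $a\,D^{l_1}H\,a\cdots D^{l_r}H\,a$ with $l_i\ge1$ and $\sum l_i=l$. We estimate the undifferentiated matrices $a,H,A$ in operator norm, and all other factors in Euclidean norm.

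Let $k\ge4$ and suppose $E_1,\dots,E_{k-1}\le C$. The formula gives

$$|LD^{k-1}u|\le C(1+E_k^{1/2}),\qquad |LD^ku|\le C(1+E_k+E_{k+1}^{1/2}).$$

Consequently

$$LE_{k-1}\ge cE_k-C,\qquad LE_k\ge cE_{k+1}-C(1+E_k^{3/2}).$$

Let $Z=(\Lambda+E_{k-1})E_k$. The cross term in $LZ$ has absolute value at most

$$CE_kE_{k+1}^{1/2}\le\tfrac c2E_k^2+C'E_{k+1}.$$

Taking $\Lambda=C'/c$ gives

$$LZ\ge\tfrac c2E_k^2-C(1+E_k^{3/2})\ge Z-C.$$

By (5), $E_k\le C$. For $k\le5$ the constants depend only on $K$, by (1). For $k>5$ they also depend on $k$ and $f$, which is enough to show that $u$ is regular. ∎

## 4. A dimension-free Schauder estimate

Let $L$ be as above. By Proposition 3, its coefficients are regular, $cI\le a\le CI$, and

$$\sum_{l=0}^3\big(|D^l(a-I)|+|D^l(b-Ax)|\big)\le C.\tag{10}$$

Let $P_t$ be the semigroup of the diffusion with generator $L$. We use a standard consequence of the differentiability of stochastic flows [21]. If $F$ is regular, then $v=P_tF$ is a smooth solution of $\partial_tv=Lv$, and its spatial derivatives of positive order are bounded on bounded time intervals.

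**Lemma 4.** *For real regular $F$,*

$$\sup|\nabla P_tF|\le Ce^{-ct}\sup|\nabla F|\qquad(t\ge0),\tag{11}$$

$$\sup|D^kP_tF|\le Ct^{-(k-j)/2}\sup|D^jF|\qquad(0<t\le1,\ j\in\{0,1\},\ j\le k\le3).\tag{12}$$

*Proof of (11).* We use an analytic form of reflection coupling, following [27, 13].

Write $a=\kappa I+\sigma^2$, where $\kappa=\kappa(K)>0$ and $\sigma$ is symmetric with $\sigma\ge\sqrt\kappa I$. For $x\ne y$, put

$$r=|x-y|,\qquad e=\frac{x-y}r,\qquad R=I-2ee^{\mathsf T},\qquad \Sigma=\sigma(x)-\sigma(y).$$

Take the inner product of the identity $\sigma(x)\Sigma+\Sigma\sigma(y)=a(x)-a(y)$ with $\Sigma$. By (10), this gives $|\Sigma|\le C\min(1,r)$.

On $\{x\ne y\}$, let $\mathbf L$ be the operator with drift $(-b(x),-b(y))$ and positive semidefinite diffusion matrix

$$\kappa\binom IR\binom IR^{\mathsf T}+\binom{\sigma(x)}{\sigma(y)}\binom{\sigma(x)}{\sigma(y)}^{\mathsf T}.$$

It acts as $L$ on functions of $x$ alone and on functions of $y$ alone. For increasing concave $\varphi$,

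$$\mathbf L\varphi(r)\le4\kappa\varphi''+\Big(\frac{|\Sigma|^2}r-e\cdot(b(x)-b(y))\Big)\varphi'\le4\kappa\varphi''+\Big(C_1-\frac rK\Big)\varphi',$$

with $C_1=C_1(K)$. Choose

$$\varphi(r)=1-e^{-\Lambda r}+\eta r,\qquad 4\kappa\Lambda=C_1+1,\qquad \eta C_1=\Lambda e^{-2\Lambda KC_1}.$$

Treating $r\le2KC_1$ and $r\ge2KC_1$ separately, we find

$$\mathbf L\varphi\le-\Lambda e^{-\Lambda r}+\eta\Big(C_1-\frac rK\Big)\le-\frac{\eta r}{2K}\le-c\varphi .$$

The last inequality holds because $\eta r\le\varphi\le(\Lambda+\eta)r$.

Assume $\sup|\nabla F|\le1$ and put $v=P_tF$. Let $\psi=1+|x|^2$, and choose a positive $C'>2\sup L\psi$. Consider, on a bounded time interval,

$$v(t,x)-v(t,y)-\eta^{-1}e^{-ct}\varphi(r)-\epsilon\big(\psi(x)+\psi(y)+C't\big).$$

This function is negative at $t=0$, on the diagonal, and near spatial infinity. Off the diagonal, applying $\partial_t-\mathbf L$ to it gives a strictly negative result. So it has no positive maximum. Letting $\epsilon\to0$ proves (11).

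*Proof of (12).* Put $e_k=|D^kv|^2$. Differentiating $\partial_tv=Lv$ and using (10) gives

$$|(\partial_t-L)D^kv|\le C\sum_{i=1}^{k+1}|D^iv|\qquad(1\le k\le3).$$

Hence, for some $c\le1$,

$$(\partial_t-L)e_k\le-ce_{k+1}+C\sum_{i=1}^ke_i\qquad(0\le k\le3).$$

Let $Z=\sum_{k=j}^3(ct/3)^{k-j}e_k$. The time derivative of each weight is absorbed by the negative term of the preceding order. So $(\partial_t-L)Z\le CZ$ for $t\le1$. The maximum principle, with the barrier $\psi+C't$, gives $Z\le e^{Ct}\sup|D^jF|^2$. ∎

**Proposition 5.** *The formula*

$$\mathcal GF(x)=\int_0^\infty\big(P_tF(x)-P_tF(0)\big)\,dt$$

*defines a linear map $Y\to X$ with $\|\mathcal GF\|_X\le C[F]$. Moreover, $L\mathcal GF+F$ is constant.*

*Proof.* We use the interpolation method of Lunardi [23]. First let $F$ be real and regular, with $[F]\le1$. For $0<\rho\le1$, subdividing a segment gives

$$|F(x)-F(y)|\le\rho^{1/2}+\rho^{-1/2}|x-y|.$$

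Let $F_1$ be the mollification of $x\mapsto\inf_y\{F(y)+\rho^{-1/2}|x-y|\}$ by a kernel supported in the ball of radius $\rho$. Then $F_1$ is regular, and

$$|F-F_1|\le2\rho^{1/2},\qquad|\nabla F_1|\le\rho^{-1/2}.$$

For $t\le1$, take $\rho=\sqrt t$ and apply (12) to $F-F_1$ and to $F_1$. For $t\ge1$, write $P_t=P_{1/2}P_{t-1}P_{1/2}$ and also use (11). For $k=1,2,3$ we obtain

$$|D^kP_tF|\le Ct^{1/4-k/2}\quad(t\le1),\qquad |D^kP_tF|\le Ce^{-ct}\quad(t\ge1).\tag{13}$$

These bounds are integrable for $k=1,2$. For $r=|x-y|\le1$,

$$|D^2\mathcal GF(x)-D^2\mathcal GF(y)|\le C\int_0^{r^2}t^{-3/4}dt+Cr\int_{r^2}^1t^{-5/4}dt+Cr\le Cr^{1/2}.$$

So $\|\mathcal GF\|_X\le C$.

Applying $L$ to the integral truncated at time $\tau$ gives $P_\tau F-F$. By (13), $P_\tau F(x)-P_\tau F(0)\to0$ as $\tau\to\infty$. Hence $L\mathcal GF+F$ is constant.

A general real $F\in Y$ is a uniform limit of regular mollifications $F_n$ with $[F_n]\le[F]$. By (13) and dominated convergence, $\mathcal GF_n\to\mathcal GF$ pointwise. By Arzelà–Ascoli the convergence holds in $C^2_{\rm loc}$, so both conclusions pass to the limit. Complex $F$ follow by linearity. ∎

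## 5. Analytic continuation

**Proposition 6.** *There is $\delta=\delta(K)>0$ and a holomorphic map $\lambda\mapsto u^\lambda\in X$ on*

$$\Omega=\{\lambda\in\mathbb C:\operatorname{dist}(\lambda,[0,1])<\delta\}$$

*such that $\|u^\lambda\|_X\le C$ and, for real $\lambda$, $u^\lambda$ is the admissible solution.*

*Proof.* Let $u$ be an admissible solution at $\lambda_0\in[0,1]$, with associated $T,a,L,\mathcal G$. For small real $v\in X$, Taylor expansion gives

$$\mathcal E(u+v,\lambda)-\mathcal E(u,\lambda_0)=Lv+\mathcal N_2(v)+(\lambda-\lambda_0)\mathcal N_0(v),$$

where

$$\mathcal N_2(v)=\sum_{j\ge2}\frac{(-1)^{j-1}}j\operatorname{tr}\big((aD^2v)^j\big)-\tfrac12A\nabla v\cdot\nabla v-\lambda_0\sum_{j\ge2}\frac{D^jg(T)[(\nabla v)^{\otimes j}]}{j!},$$

$$\mathcal N_0(v)=f-\sum_{j\ge0}\frac{D^jg(T)[(\nabla v)^{\otimes j}]}{j!}.$$

We extend these series complex-multilinearly.

Each term of degree $j$ comes from a $j$-linear map $X^j\to Y$ of norm at most $C^{j+1}$. For $j=0$, this holds because $f$ and $g(T)$ are $C$-Lipschitz. For $j\ge1$, it follows from (1), Proposition 3, the submultiplicativity of the norm $\sup|\cdot|+[\,\cdot\,]$, and the inequality

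$$|\operatorname{tr}(B_1\cdots B_j)|\le|B_1|\cdots|B_j|\qquad(j\ge2).$$

Thus $\mathcal N_0$ and $\mathcal N_2$ are holomorphic on a ball in $X$ whose radius depends only on $K$. On a smaller ball of radius $r$, the map $\mathcal N_2$ is $Cr$-Lipschitz and vanishes at $0$, while $\mathcal N_0$ is bounded by $C$ and is $C$-Lipschitz.

Choose $r$ small, and then $\delta$ small, both depending only on $K$. By Proposition 5, for complex $\lambda$ with $|\lambda-\lambda_0|<\delta$, the map

$$v\longmapsto\mathcal G\big(\mathcal N_2(v)+(\lambda-\lambda_0)\mathcal N_0(v)\big)\tag{14}$$

is a $\frac12$-contraction of the closed ball of radius $r$.

Its fixed point $v^\lambda$ is the uniform limit of the iterates starting from $0$. So it is holomorphic in $\lambda$, and real for real $\lambda$. For real $\lambda$, the function $u+v^\lambda$ solves (2). It is admissible because $H\ge cI$ and $r$ is small.

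At $\lambda_0=0$ we have the solution $u=0$. Steps of length at most $\delta/2$ now give an admissible solution at every $\lambda_0\in[0,1]$. Each comes with a holomorphic family on the disc $|\lambda-\lambda_0|<\delta$, bounded by $C$ in $X$.

If two such discs meet, their families agree on a real interval, by uniqueness of admissible solutions. They therefore agree on the whole intersection. ∎

Write $u^\lambda=\sum_{k\ge1}\lambda^ku_k$ near $\lambda=0$. This series need not converge at $\lambda=1$, but it can be resummed.

**Lemma 7.** *There are $q\in(0,1)$ and explicit numbers $\gamma_{N,k}\in[0,1]$, depending only on $K$ and the indices, such that*

$$\Big\|u^1-\sum_{k=1}^N\gamma_{N,k}u_k\Big\|_X\le Cq^N\qquad(N\ge1).$$

*Proof.* Put

$$\eta=\frac\delta4,\qquad \beta=1-e^{-1-1/\eta},\qquad q=\frac{1-e^{-1/\eta}}\beta,\qquad \ell(z)=-\eta\log(1-\beta z).$$

For $|z|<1$ we have $-\eta<\operatorname{Re}\ell<1+\eta$ and $|\operatorname{Im}\ell|<\pi\eta/2$. So $\ell$ maps the unit disc into $\Omega$. Also $\ell(0)=0$ and $\ell(q)=1$.

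By Cauchy's estimate, the Taylor coefficients of $z\mapsto u^{\ell(z)}$ have norm at most $C$. Its Taylor polynomial of degree $N$, evaluated at $q$, is therefore within $Cq^N$ of $u^1$. This value equals $\sum_{k\le N}\gamma_{N,k}u_k$, where

$$\gamma_{N,k}=\sum_{n\le N}q^n\,[z^n]\,\ell(z)^k$$

and $[z^n]$ extracts the coefficient of $z^n$. Since $\ell$ has nonnegative coefficients and $\ell(q)=1$, we have $0\le\gamma_{N,k}\le1$. ∎

## 6. Proof of Theorem 1

### 6.1 The Taylor coefficients in Barron space

At $\lambda_0=0$, the operator $L=\Delta-Ax\cdot\nabla$ is the Ornstein–Uhlenbeck operator. Let $F\in C^1$ have bounded gradient. Mehler's formula gives $\nabla\mathcal GF=\mathcal R\nabla F$, where

$$\mathcal R=\int_0^\infty e^{-tA}P_t\,dt .$$

For $\alpha\in\mathbb C^d$ and $\xi_t=e^{-tA}\xi$, it also gives

$$\mathcal R(\alpha e^{i\xi\cdot x})=\int_0^\infty\exp\Big(-\int_0^t|\xi_s|^2ds\Big)\,e^{-tA}\alpha\;e^{i\xi_t\cdot x}\,dt.\tag{15}$$

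Put $w_k=\nabla u_k$. Comparing powers of $\lambda$ in the fixed-point equation (14) gives

$$w_k=\nabla\mathcal GF_k,$$

where $F_1=f-g$ and, for $k\ge2$,

$$\begin{aligned}F_k={}&\sum_{j\ge2}\frac{(-1)^{j-1}}j\sum_{k_1+\dots+k_j=k}\operatorname{tr}(Dw_{k_1}\cdots Dw_{k_j})-\frac12\sum_{k_1+k_2=k}Aw_{k_1}\cdot w_{k_2}\\&-\sum_{j\ge1}\frac1{j!}\sum_{k_1+\dots+k_j=k-1}D^jg[w_{k_1},\dots,w_{k_j}].\end{aligned}\tag{16}$$

All indices $k_i$ are at least $1$.

We bound the Barron norms in a form that also yields the algorithm. The resulting branching process in frequency space is in the spirit of Le Jan and Sznitman [22].

An *atom* is a gradient field of the form $z(x)=\alpha e^{i\xi\cdot x}$; thus $\alpha\in\mathbb C\xi$ unless $\xi=0$. An *$s$-sampler of weight $M$* for a field $h$ is a random atom such that

$$\mathbb Ez(x)=h(x)\ \text{ for all }x,\qquad |\alpha|(1+|\xi|)^s\le M\ \text{ almost surely}.$$

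If such a sampler exists, then $\|h\|_{\mathcal B^s}\le M$. Conversely, a gradient field $h\in\mathcal B^s$ has an $s$-sampler of weight $\|h\|_{\mathcal B^s}$. To obtain it, draw $\xi$ from the normalization of $(1+|\xi|)^s|\hat h|$, and let $\alpha$ be the density of $\hat h$ with respect to this law. In the same way,

$$\nabla g=\mathbb E\,\alpha_0e^{i\xi_0\cdot x}\qquad\text{with}\qquad|\alpha_0|e^{|\xi_0|/K}\le K.\tag{17}$$

**Lemma 8.** *The field $w_k$ has a $2$-sampler of weight at most $C^k$.*

*Proof.* We use three operations.

*Sums.* Given samplers of weights $M^{(i)}$, choose the $i$-th with probability $M^{(i)}/\sum_lM^{(l)}$ and divide its output by this probability. This samples the sum of the fields, with weight $\sum_iM^{(i)}$.

*Products.* Let $z_i=\alpha_ie^{i\xi_i\cdot x}$, for $1\le i\le j$, be independent $2$-samplers of weights $M^{(i)}$. Substitute them into one of the multilinear expressions in (16). Replace $D^jg$, if it occurs, by

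$$\alpha_0\otimes(i\xi_0)^{\otimes(j-1)}e^{i\xi_0\cdot x},$$

drawn independently from (17).

The result is a scalar exponential whose frequency is the sum of the frequencies. Its gradient is an atom, and by independence its expectation is the gradient of the expression. Since $|\sum\xi_i|\le\prod(1+|\xi_i|)$, it is a $0$-sampler with weight

- $\prod_iM^{(i)}$ for $\operatorname{tr}(Dz_1\cdots Dz_j)$;
- $KM^{(1)}M^{(2)}$ for $Az_1\cdot z_2$;
- $eK^{j+1}\prod_iM^{(i)}$ for $D^jg[z_1,\dots,z_j]/j!$.

For the last bound we used $(1+|\xi_0|)^j/j!\le K^je^{(1+|\xi_0|)/K}$.

*The resolvent.* We turn a $0$-sampler of weight $M$ for $h$ into a $2$-sampler of weight $CM$ for $\mathcal Rh$. Let $\kappa=e^{-2K}\le1/K$. Given the atom $\alpha e^{i\xi\cdot x}$, draw $t>0$ from the mixture of exponential densities

$$p_\xi(t)=\tfrac\kappa2e^{-\kappa t}+\tfrac\kappa2(1+|\xi|^2)e^{-\kappa(1+|\xi|^2)t}.$$

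Output the integrand of (15) divided by $p_\xi(t)$. This is again an atom.

We have $\int_0^t|\xi_s|^2ds\ge\kappa|\xi|^2\min(t,1)$. So the amplitude of the integrand, multiplied by $(1+|\xi_t|)^2$, is at most

$$2|\alpha|(1+|\xi|^2)\,e^{-\kappa t-\kappa|\xi|^2\min(t,1)}\le4\kappa^{-2}|\alpha|\,p_\xi(t).$$

Here we use the second term of $p_\xi$ for $t\le1$, and the first for $t\ge1$. This proves the claimed weight.

Now apply the three operations inductively to $w_k=\mathcal R\nabla F_k$. They give $2$-samplers whose weights $M_k$ can be taken to be the coefficients of the formal series $M(\lambda)=\sum_{k\ge1}M_k\lambda^k$ solving

$$M=C\Big(\frac{M^2}{1-M}+\frac\lambda{1-KM}\Big).$$

By the holomorphic implicit function theorem at $(\lambda,M)=(0,0)$, this series converges in a disc depending only on $K$. Hence $M_k\le C^k$. ∎

### 6.2 Completion of the proof

Let $T$ be the Brenier map from $\mu$ to $\nu$, and put $h_N=\sum_{k\le N}\gamma_{N,k}w_k$. By Lemma 8, $h_N$ has a $2$-sampler of weight at most $C^N$. By Lemma 7,

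$$\sup\big(|T-\mathrm{id}-h_N|+|DT-I-Dh_N|\big)\le Cq^N.\tag{18}$$

**General $f$.** The recursion for $w_k$ and Lemma 8 do not need $f$ to be regular. The proof of that lemma also shows that $w_k\in\mathcal B^2$ is built from $\nabla f\in\mathcal B^0$ by bounded multilinear maps. So $w_k$ depends continuously on $\nabla f$.

Gaussian mollifications of $f$ are regular and satisfy the hypotheses with the same $K$. Their gradients converge to $\nabla f$ in $\mathcal B^0$. By Proposition 3, a subsequence of the corresponding solutions at $\lambda=1$ converges in $C^2_{\rm loc}$ to an admissible solution for $f$. Thus (18) holds for every pair in the class.

**Part (a).** Take the least $N\ge1$ for which the right side of (18) is at most $\varepsilon/2$, and put $w_\varepsilon=h_N$. Then $N\le C(1+\log(1/\varepsilon))$. The sampler of $h_N$ therefore has weight $M\le C^N\le C\varepsilon^{-p}$.

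**Part (b).** Let $z_1,\dots,z_n$ be independent copies of this sampler, with $n=\lceil2M^2/\varepsilon^2\rceil$. Put

$$\widehat T(x)=x+\frac1n\sum_{j=1}^n\operatorname{Re}z_j(x).$$

The real part of an atom is a gradient field of the form $c_j\cos(\xi_j\cdot x+\theta_j)$. At every point, $|z_j|^2+|Dz_j|^2\le M^2$. So the mean square error is at most $M^2/n+\varepsilon^2/4\le\varepsilon^2$. Enlarging $p$ gives (b).

**Part (c).** For cosine networks, the Fourier measures of $\nabla f$ and $\nabla g$ are each supported on at most $2m$ points. Merging repeated frequencies, making the reduction of Section 2 and diagonalizing $A$ cost $O((d+m)^3)$. The numbers $M_k$ and $\gamma_{N,k}$ do not depend on the data, and their recursions cost at most $C^N$.

The sampler for $w_k$ selects one of at most $C2^k$ terms of (16) and calls the samplers of its factors. It then draws $t$ and evaluates the integrand of (15), which is explicit in the eigenbasis of $A$. By induction, one sample of $w_k$ makes at most $2k-1$ calls in total. Each call needs $O(k)$ inner products in $\mathbb C^d$, since the matrices $Dz_i$ have rank at most one.

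Hence one neuron costs at most $C^N(d+m)$ operations, plus $O(d^2)$ to return to the original coordinates. Multiplying by $n$ and enlarging $p$ proves (c). ∎

## 7. Proof of Theorem 2

The idea is that in high dimension the Barron norm detects complex values of an empirical mean. This is related to the invisible spectrum of measure algebras [26].

**The measures.** Let $d=n+1$ and write $y=(s,y_1,\dots,y_n)$. Put

$$\chi(t)=t^2e^{1-t^2},\qquad \beta(s)=se^{-s^2},\qquad B(s)=\eta\big(\beta(s)+M^2\beta(s/M)\big),$$

$$Z(y)=\frac1n\sum_{j=1}^n\chi(y_j)-\frac12,\qquad U(y)=B(s)Z(y).$$

The parameter $M\ge1$ will be chosen last.

We work in the Banach algebra $\mathcal A^2$. A polynomial times a Gaussian in one coordinate has a finite norm there, independent of $d$. Since $B''=\eta(\beta''+\beta''(\cdot/M))$, we have $\|B''\|_{\mathcal A^2}\le2\eta\|\beta''\|_{\mathcal A^2}$. Fix an absolute constant $\eta>0$ such that

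$$\|B''Z\|_{\mathcal A^2}\le\tfrac14\qquad\text{for all }M\ge1\text{ and all }n.$$

For fixed $M$ and large $n$, we have $|D^2U|\le\frac14+O(n^{-1/2})\le\frac12$. Define

$$g=-\log\det(I+D^2U)+y\cdot\nabla U+\tfrac12|\nabla U|^2 .$$

Then $\mathrm{id}+\nabla U$ pushes $\nu_d\propto e^{-|y|^2/2-g}$ to the standard Gaussian $\mu_d$. Hence $T_d=(\mathrm{id}+\nabla U)^{-1}$.

We check that $g$ is bounded in $\mathcal A^2$ uniformly in $n$. For the last two terms of $g$, this is immediate from the algebra property. For the first, put $D_j=1+B(s)\chi''(y_j)/n$. The Schur complement formula gives

$$\det(I+D^2U)=\Big(1+B''Z-\frac{(B')^2}{n^2}\sum_{j=1}^n\frac{\chi'(y_j)^2}{D_j}\Big)\prod_{j=1}^nD_j .$$

The first factor is within $\frac14+O(1/n)$ of $1$ in $\mathcal A^2$, and $\|\log D_j\|_{\mathcal A^2}=O(1/n)$. So the logarithm of the determinant is bounded in $\mathcal A^2$.

Since $\|\nabla g\|_{\mathcal A^1}\le\|g\|_{\mathcal A^2}$, the pairs lie in $\mathcal P(K,d)$ for some $K=K(M)$ and all large $d$.

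**The map on a grid.** We have $\chi(0)=0$ and $\chi(\pm1)=1$, and $\chi'$ vanishes at these three points. Let $\sigma\in\{0,\pm1\}^n$. Then $\mathrm{id}+\nabla U$ sends $(s,\sigma)$ to $(s+B'(s)Z(\sigma),\sigma)$.

So the first component of $(T_d-\mathrm{id})(0,\sigma)$ is $\Gamma(Z(\sigma))$, where $\Gamma(\zeta)$ is the unique real solution of

$$\Gamma+\zeta B'(\Gamma)=0,\qquad-\tfrac12\le\zeta\le\tfrac12.\tag{19}$$

The function $\Gamma$ is continuous, does not depend on $n$, and satisfies $\Gamma(0)=0$.

**Approximation forces analyticity.** Suppose that a constant $C$ as in the theorem exists. Let $w$ be the first component of the approximant for given $n$ and $\varepsilon$.

For real $|\zeta|\le\frac12$, take independent $\sigma_j$ equal to $0$ with probability $\frac12-\zeta$, and to each of $\pm1$ with probability $\frac12(\frac12+\zeta)$. Then, for real $\xi$,

$$\mathbb Ee^{i\xi\sigma_j}=\cos^2(\xi/2)-2\zeta\sin^2(\xi/2).$$

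The right side has modulus at most $1$ for all *complex* $|\zeta|\le\frac12$. Hence $\mathbb E\,w(0,\sigma)$ is a polynomial in $\zeta$, bounded on that disc by $\|w\|_{\mathcal B^0}\le C\varepsilon^{-p}$.

For real $\zeta$, the law of large numbers gives $\mathbb E\,\Gamma(Z(\sigma))\to\Gamma(\zeta)$ as $n\to\infty$. By Montel's theorem, there is a holomorphic function $Q_\varepsilon$ on $|\zeta|<\frac12$ with

$$|Q_\varepsilon|\le C\varepsilon^{-p}\ \text{ on the disc},\qquad|Q_\varepsilon-\Gamma|\le\varepsilon\ \text{ on its real diameter}.$$

Let $\omega(\zeta)$ be the harmonic measure of the semicircle in the upper or lower half-disc containing $\zeta$, with $\omega=0$ on the diameter. The two-constants theorem gives

$$|Q_{2^{-k-1}}(\zeta)-Q_{2^{-k}}(\zeta)|\le C'\,2^{-k(1-(1+p)\omega(\zeta))}.$$

Since $\omega(\zeta)\to0$ as $\zeta\to0$, there is $r_p>0$, depending **only on $p$**, such that $(1+p)\omega\le\frac12$ for $|\zeta|<r_p$. The functions $Q_{2^{-k}}$ converge uniformly on this disc. So $\Gamma$ extends holomorphically to $|\zeta|<r_p$.

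**The contradiction.** Since $B$ is entire, (19) holds throughout that disc. Put $\tau(t)=-i\Gamma(it)$, so that

$$\tau+tB'(i\tau)=0 .$$

For real $\tau$, the number $B'(i\tau)$ is real, and

$$B'(i\tau)=\eta\Big((1+2\tau^2)e^{\tau^2}+M\big(1+2\tau^2/M^2\big)e^{\tau^2/M^2}\Big)\ge\eta(\tau^2+M).$$

By the implicit function theorem, $\tau(t)$ is real for small real $t$. Its Taylor coefficients are therefore real, and it is real on all of $(-r_p,r_p)$. For every $t$ in this interval,

$$|t|=\frac{|\tau|}{B'(i\tau)}\le\frac1{2\eta\sqrt M}.$$

This is false once we choose $M>(2\eta r_p)^{-2}$. ∎

## References

1. A. R. Barron, Universal approximation bounds for superpositions of a sigmoidal function, *IEEE Trans. Inform. Theory* 39 (1993). The norm $\mathcal B^s$ and the sampling argument in Theorem 1(b) go back to this paper.
2. A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer, 2016.
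3. S. Beigi, O. Etesami, M. Mahmoody, A. Najafi, New algorithmic directions in optimal transport and applications for product spaces, arXiv:2509.21502.
4. Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, *Comm. Pure Appl. Math.* 44 (1991).
5. L. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, *Comm. Math. Phys.* 214 (2000).
6. E. Calabi, Improper affine hyperspheres of convex type and a generalization of a theorem by K. Jörgens, *Michigan Math. J.* 5 (1958).
7. Z. Chen, L. Huang, M. Yang, S. Zhou, Regularity of second-order elliptic PDEs in spectral Barron spaces, arXiv:2602.19381.
8. Z. Chen, J. Lu, Y. Lu, On the representation of solutions to elliptic PDEs in Barron spaces, *NeurIPS* 2021.
9. Z. Chen, J. Lu, Y. Lu, S. Zhou, A regularity theory for static Schrödinger equations on $\mathbb R^d$ in spectral Barron spaces, *SIAM J. Math. Anal.* 55 (2023).
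10. M. Colombo, A. Figalli, Y. Jhaveri, Lipschitz changes of variables between perturbations of log-concave measures, *Ann. Sc. Norm. Super. Pisa* 17 (2017).
11. V. Divol, J. Niles-Weed, A.-A. Pooladian, Optimal transport map estimation in general function spaces, arXiv:2212.03722.
12. E. Dogariu, J. Bruna, Barron optimal transport I: generative modeling, arXiv:2610.10875.
13. A. Eberle, Reflection couplings and contraction rates for diffusions, *Probab. Theory Related Fields* 166 (2016).
14. Y. Feng, J. Lu, Solution theory of Hamilton–Jacobi–Bellman equations in spectral Barron spaces, arXiv preprint, March 2025.
15. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
16. M. Gwóźdź, Caffarelli estimates under Lipschitz perturbations, arXiv:2609.04052.
17. J.-C. Hütter, P. Rigollet, Minimax estimation of smooth optimal transport maps, *Ann. Statist.* 49 (2021).
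18. M. Hutzenthaler, A. Jentzen, T. Kruse, T. A. Nguyen, A proof that rectified deep neural networks overcome the curse of dimensionality in the numerical approximation of semilinear heat equations, *SN Partial Differ. Equ. Appl.* 1 (2020).
19. S. Ji, X. Wang, Variable-coefficient parabolic equations and finite-horizon Hamilton–Jacobi–Bellman equations in augmented spectral Barron spaces, arXiv:2609.00529.
20. A. V. Kolesnikov, Hessian metrics, $CD(K,N)$-spaces, and optimal transportation of log-concave measures, arXiv:1201.2342.
21. H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.
22. Y. Le Jan, A.-S. Sznitman, Stochastic cascades and 3-dimensional Navier–Stokes equations, *Probab. Theory Related Fields* 109 (1997).
23. A. Lunardi, Schauder theorems for linear elliptic and parabolic problems with unbounded coefficients in $\mathbb R^n$, *Studia Math.* 128 (1998).
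24. T. Marwah, Z. C. Lipton, J. Lu, A. Risteski, Neural network approximations of PDEs beyond linearity: a representational perspective, *ICML* 2023.
25. R. J. McCann, Existence and uniqueness of monotone measure-preserving maps, *Duke Math. J.* 80 (1995).
26. N. Nikolski, In search of the invisible spectrum, *Ann. Inst. Fourier* 49 (1999).
27. E. Priola, F.-Y. Wang, Gradient estimates for diffusion semigroups with singular coefficients, *J. Funct. Anal.* 236 (2006).
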